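\documentclass[11pt,reqno,twoside]{amsart}
\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\ox}{\otimes}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Be}{{B^{\underline{e}}}}
\newcommand{\Ee}{{E^{\underline{e}}}}
\newcommand{\Br}{\mathscr{B}ar}

\title[Braided commutativity via the Yoneda product]{Braided commutativity of Hochschild cohomology via the Yoneda product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

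\begin{abstract}
We give a short proof of Negron's theorem that the braided Hochschild cohomology of a module algebra over a quasitriangular Hopf algebra, absolute or relative, is a braided commutative ring. The proof compares two lifts of a cocycle to the bar resolution, and shows along the way that the braided cup product is the Yoneda product. We also compute the braided cohomology of a smash product with any finite dimensional Hopf algebra in terms of ordinary cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a quasitriangular Hopf algebra over a field $k$, and let $\Z$ be the braided category of $H$-modules. To an algebra $B$ in $\Z$ Baez \cite{baez} attached a braided enveloping algebra $\Be$, over which $B$ is a right module. In \cite{negron} Negron studied the braided Hochschild cohomology
\[
H^\bullet_c(B)=\Ext^\bullet_{\Be}(B,B),
\]
along with a variant $H^\bullet_{c,E}(B)$ relative to a subalgebra $E\subset B$ in $\Z$. Our purpose is to give a simpler proof of his main result, \cite[Theorem 1.1]{negron}.

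\begin{theorem}[=\ref{prop:yoneda}/\ref{thm:comm}]\label{thm:A}
For any algebra $B$ in $\Z$, the following hold.
\begin{enumerate}
\item The groups $H^i_c(B)$ are objects of $\Z$.
\item $H^\bullet_c(B)$ is a braided commutative graded algebra in $\Z$.
\end{enumerate}
The same is true of $H^\bullet_{c,E}(B)$, for every subalgebra $E\subset B$ in $\Z$.
\end{theorem}

The proof in \cite{negron} follows Gerstenhaber \cite{gerstenhaber}. One writes out a braided cochain complex and checks that its differential is $H$-linear. One then defines a cup product and checks that it is $H$-linear, associative, compatible with the differential, and preserves relative cochains. Commutativity comes from a braided circle product and a braided form of Gerstenhaber's homotopy identity.

We use none of these constructions. Our product is composition of endomorphisms of the bar resolution $P$, which is associative and $H$-linear for formal reasons. A cocycle $g:P\to B$ has two lifts to $P$, obtained by splitting $P\to P\ox_BP$ and applying $g$ to the left or to the right factor. Either lift computes the product. The left lift gives $f(g(x)y)$, and moving the scalar $g(x)$ past $f$ is exactly the braided commutation relation. The absolute and relative cases are treated together. The ring structure is the same as Negron's (Corollary \ref{cor:cup}), which confirms an expectation stated in \cite[\S 5.2]{negron}.

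For ordinary algebras this way of arguing is well known. It is a form of the Eckmann-Hilton argument; see Su\'arez-\'Alvarez \cite{suarez}, and see \cite{bgss} and \cite[\S 4]{br} for lifts built from a diagonal map. The identity behind Theorem \ref{thm:comm} is an instance of the braided interchange law of Morrison and Penneys \cite{mp}, and \cite[Lemma 3.5]{dmno} is a non-derived relative of the theorem. Braided Eckmann-Hilton arguments have also been used for the cohomology of braided Hopf algebras with trivial coefficients \cite{mpsw,cs}. What we add is that the argument applies directly to $\Be$-linear maps, although such maps are in general neither $H$-linear nor bimodule maps. No result from these papers, or from \cite{negron}, is used in the proof.

Working with the Yoneda product also shortens the proof of the second theorem of \cite{negron}, and gives a more general statement.

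\begin{theorem}[=\ref{thm:smash}]\label{thm:B}
Let $E$ be a finite dimensional Hopf algebra and $A$ an $E$-module algebra. View $B=A\ast E$ as an algebra in Yetter-Drinfeld modules over $E$. There are isomorphisms of graded algebras
\[
H^\bullet_{c,E}(B)\cong HH^\bullet(A,B)\quad\text{and}\quad H^\bullet_c(B)\cong\Ext^\bullet_E(k,k)\ox HH^\bullet(A,B).
\]
In particular $H^\bullet_c(B)\cong HH^\bullet(A,B)$ whenever $E$ is semisimple.
\end{theorem}

The first isomorphism is in \cite[Theorem 1.2]{negron}, as is the final statement under the extra hypothesis that $E$ is cosemisimple. Negron attributes the case of a finite group in characteristic $0$ to unpublished work of Schedler and Witherspoon.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background}

\subsection{Conventions}
We keep the notation of \cite{negron}. Unadorned tensor products are over $k$, a dot denotes the action of $H$, and $h_1\ox h_2$ is the coproduct of $h$. Complexes are graded cohomologically, and elements are taken to be homogeneous. For complexes $M$ and $N$, $\Hom(M,N)$ is the hom complex, with differential $f\mapsto df-(-1)^{|f|}fd$.

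\subsection{The braiding and inner homs}
Write the $R$-matrix as $r_j\ox r^j$, with the sum understood. The braiding of $\Z$ is the isomorphism
\[
c_{M,N}(m\ox n)=(r^j\cdot n)\ox(r_j\cdot m),
\]
and it is trivial when $M$ or $N$ is the unit $k$. The two hexagon axioms \cite[Ch.~8]{egno} say that, for any $H$-linear pairing $x\ox y\mapsto xy$,
\begin{align}
r^j\cdot(xy)\ox r_j&=(r^j\cdot x)(r^l\cdot y)\ox r_lr_j,\label{eq:hex1}\\
r^j\ox r_j\cdot(xy)&=r^jr^l\ox(r_j\cdot x)(r_l\cdot y).\label{eq:hex2}
\end{align}
A graded algebra in $\Z$ is \emph{braided commutative} if $\alpha\beta=(-1)^{|\alpha||\beta|}(r^j\cdot\beta)(r_j\cdot\alpha)$ for all $\alpha$ and $\beta$.

The inner hom $\uHom(M,N)$ is the space $\Hom_k(M,N)$ with the action $(h\cdot f)(m)=h_1\cdot f(S(h_2)\cdot m)$. Evaluation and composition are $H$-linear. A map $V\ox M\to N$ is $H$-linear if and only if its adjoint $V\to\uHom(M,N)$ is.

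\subsection{The braided enveloping algebra}\label{sect:env}
The algebra $\Be$ of \cite{baez} is $B\ox B$ with the product
\[
(a\ox a')(b\ox b')=(r^jr^l\cdot b)(r_j\cdot a)\ox(r_l\cdot a')b'.
\]
A \emph{bimodule in $\Z$} is an object of $\Z$ with a $B$-bimodule structure whose action maps are $H$-linear. Such an $M$ is a right $\Be$-module under
\begin{equation}\label{eq:action}
m(b\ox b')=(r^j\cdot b)(r_j\cdot m)b'.
\end{equation}
(Both $(mu)u'$ and $m(uu')$ are computed by applying the same positive permutation braid to $m\ox u\ox u'$ and then multiplying.) The action map $M\ox\Be\to M$ is $H$-linear, and $H$-linear bimodule maps are $\Be$-linear.

\subsection{The bar resolution}\label{sect:bar}
Fix a subalgebra $E\subset B$ in $\Z$, and let $P=\Br_EB$ be the ordinary relative bar resolution. Its term in degree $-n$ is
\[
P_n=B\ox_EB^{\ox_En}\ox_EB,\qquad\text{where }B^{\ox_E0}=E.
\]
We write monomials as $b_0|b_1|\cdots|b_{n+1}$ and number the bars from $0$ to $n$. The differential is $\sum_i(-1)^i\partial_i$, where $\partial_i$ erases the $i$-th bar. The augmentation $\mu:P\to B$ is multiplication on $P_0$, and is zero on the other terms. Under the diagonal action of $H$, both $P$ and $P\ox_BP$ are complexes of bimodules in $\Z$, and hence of $\Be$-modules.

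\begin{definition}[\cite{negron}]
$H^\bullet_{c,E}(B)$ is the cohomology of $\Hom_\Be(P,B)$.
\end{definition}

We need the usual diagonal $\Delta:P\to P\ox_BP$,
\[
\Delta(b_0|\cdots|b_{n+1})=\sum_{i=0}^n(b_0|\cdots|b_i|1)\ox(1|b_{i+1}|\cdots|b_{n+1}).
\]
It is an $H$-linear bimodule map, and
\begin{equation}\label{eq:counit}
(\mu\ox id)\Delta=id_P=(id\ox\mu)\Delta.
\end{equation}
It is also a chain map. Indeed, in $d\Delta$ the term which erases the last bar of the left factor in the $i$-th summand cancels the term which erases the first bar of the right factor in the $(i-1)$-st summand. The remaining terms sum to $\Delta d$.

\section{The Yoneda algebra as an algebra in $\Z$}

Fix $E\subset B$ and $P$ as above. In this section we describe $\Be$-linear maps between bimodules, and identify $H^\bullet_{c,E}(B)$ with the cohomology of $\End_\Be(P)$. The first lemma is also found in \cite[\S 3]{negron}, with a different proof.

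\begin{lemma}\label{lem:homs}
Let $M$ and $N$ be bimodules in $\Z$.
\begin{enumerate}
\item $\Hom_\Be(M,N)$ is an $H$-submodule of $\uHom(M,N)$.
\item A linear map $f:M\to N$ is $\Be$-linear if and only if
\begin{equation}\label{eq:linear}
f(mb)=f(m)b\quad\text{and}\quad f(bm)=(r^j\cdot b)(r_j\cdot f)(m)
\end{equation}
for all $m\in M$ and $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f\ox m\ox u\mapsto f(mu)-f(m)u$ is $H$-linear. Its adjoint $\uHom(M,N)\to\uHom(M\ox\Be,N)$ has kernel $\Hom_\Be(M,N)$.

(2) The algebra $\Be$ is generated by $1\ox B$ and $B\ox1$, and the first equation is linearity over $1\ox B$. By \eqref{eq:action} and \eqref{eq:hex2}, linearity over $B\ox1$ reads
\[
f\big((r^l\cdot b)(r_l\cdot m)\big)=(r^j\cdot b)\big(r_j\cdot f(m)\big)=(r^jr^l\cdot b)(r_j\cdot f)(r_l\cdot m).
\]
This is the second equation, evaluated on $c(m\ox b)\in B\ox M$. Since $c$ is bijective, the two conditions are equivalent.
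\end{proof}

\begin{lemma}\label{lem:induced}
For any $E$-bimodule $X$ in $\Z$, the map $x\ox u\mapsto(1\ox x\ox1)u$ is an isomorphism of $\Be$-modules $X\ox_\Ee\Be\to B\ox_EX\ox_EB$.
\end{lemma}

\begin{proof}
The same formula defines a $\Be$-linear map $X\ox\Be\to B\ox X\ox B$. This map equals $c_{X,B}\ox id$, so it is bijective. It remains to match the relations.

The relations for $X\ox_\Ee\Be$ are generated over $\Be$ by the elements $x\ox u-xu\ox1$ with $u\in\Ee$. As $c_{X,E}$ is bijective, their images span the $H$-submodule
\[
U=\mathrm{span}\{w\ox x\ox w'-1\ox wxw'\ox1:\ w,w'\in E,\ x\in X\}.
\]
As $c_{U,B}$ is bijective, $U\Be=BUB$. The quotient of $B\ox X\ox B$ by $BUB$ is $B\ox_EX\ox_EB$.
\end{proof}

For $E=k$ the lemma says that $P$ is a free resolution of $B$ over $\Be$. Hence $H^\bullet_{c,k}(B)=H^\bullet_c(B)$, and we need not treat the absolute case separately.

By a \emph{lift} of a cocycle $g\in\Hom_\Be(P,B)$ we mean a cocycle $G\in\End_\Be(P)$ with $\mu G=g$.

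\begin{proposition}\label{prop:yoneda}
The cohomology $H^\bullet_{c,E}(B)$ is a graded algebra in $\Z$, with product
\begin{equation}\label{eq:yoneda}
[f][g]=[fG]\quad\text{for any lift $G$ of $g$.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:homs}(1), $\End_\Be(P)$ is a dg algebra in $\Z$ under composition, and
\[
\mu_*:\End_\Be(P)\to\Hom_\Be(P,B)
\]
is a map of complexes in $\Z$. It suffices to show that $\mu_*$ is a quasi-isomorphism. We can then transport the product along it, and this gives \eqref{eq:yoneda}.

This is the usual comparison argument of relative homological algebra \cite{hochschild}. The cone of $\mu$ is, up to signs, the complex $K=(\cdots\to P_1\to P_0\to B)$. It is contracted by $x\mapsto1|x$, which is an $H$-linear map of $E$-bimodules and so is $\Ee$-linear. By Lemma \ref{lem:induced}, each complex
\[
\Hom_\Be(P_n,K)\cong\Hom_\Ee(B^{\ox_En},K)
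\]
is therefore exact. So any cocycle in $\Hom_\Be(P,K)$ has a null-homotopy, constructed on $P_0,P_1,\dots$ in turn. Thus $\Hom_\Be(P,K)$ is acyclic, as required.
\end{proof}

We call \eqref{eq:yoneda} the Yoneda product. For $E=k$ it is the usual product on $\Ext^\bullet_\Be(B,B)$.

\section{Two lifts of a cocycle and braided commutativity}

In this section we complete the proof of Theorem \ref{thm:A}. For $g\in\Hom_\Be(P,B)$ and $x,y\in P$, put
\[
\lambda_g(x\ox y)=g(x)y,\qquad\rho_g(x\ox y)=(-1)^{|g||x|}(r^j\cdot x)(r_j\cdot g)(y).
\]
So $\lambda_g$ applies $g$ to the left factor, while $\rho_g$ braids $g$ past $x$ and applies it to the right factor.

\begin{lemma}\label{lem:lifts}
These formulas define $\Be$-linear maps $P\ox_BP\to P$. If $g$ is a cocycle, then $\lambda_g\Delta$ and $\rho_g\Delta$ are both lifts of $g$.
\end{lemma}

\begin{proof}
Write $\pm$ for $(-1)^{|g||x|}$. By Lemma \ref{lem:homs}, all the maps $h\cdot g$ satisfy \eqref{eq:linear}.

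Both maps are balanced over $B$. For $\lambda_g$ this is right linearity of $g$. For $\rho_g$, equations \eqref{eq:hex1} and \eqref{eq:linear} give
\[
\rho_g(xb\ox y)=\pm(r^j\cdot x)(r^l\cdot b)(r_lr_j\cdot g)(y)=\pm(r^j\cdot x)(r_j\cdot g)(by)=\rho_g(x\ox by).
\]

Both formulas are $H$-linear in $g\ox x\ox y$, being composites of braidings, evaluations and actions. Hence $h\cdot\lambda_g=\lambda_{h\cdot g}$ and $h\cdot\rho_g=\rho_{h\cdot g}$. Both maps are visibly right $B$-linear, and \eqref{eq:linear} and \eqref{eq:hex1} respectively give
\begin{align*}
\lambda_g(bx\ox y)&=(r^j\cdot b)(r_j\cdot g)(x)y=(r^j\cdot b)\lambda_{r_j\cdot g}(x\ox y),\\
\rho_g(bx\ox y)&=\pm(r^j\cdot b)(r^l\cdot x)(r_lr_j\cdot g)(y)=(r^j\cdot b)\rho_{r_j\cdot g}(x\ox y).
\end{align*}
So they are $\Be$-linear, by Lemma \ref{lem:homs}(2).

Now let $g$ be a cocycle, so that $(h\cdot g)d=0$ for all $h$. Since $g(x)=0$ unless $|x|=-|g|$, we have
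\begin{align*}
\lambda_gd(x\ox y)&=(-1)^{|x|}\lambda_g(x\ox dy)=(-1)^{|g|}d\lambda_g(x\ox y),\\
\rho_gd(x\ox y)&=\rho_g(dx\ox y)=(-1)^{|g|}d\rho_g(x\ox y).
\end{align*}
Hence $\lambda_g\Delta$ and $\rho_g\Delta$ are cocycles. Finally, \eqref{eq:linear} gives
\[
\mu\lambda_g(x\ox y)=g\big(x\mu(y)\big),\qquad\mu\rho_g(x\ox y)=(r^j\cdot\mu(x))(r_j\cdot g)(y)=g\big(\mu(x)y\big).
\]
Therefore $\mu\lambda_g\Delta=g=\mu\rho_g\Delta$, by \eqref{eq:counit}.
\end{proof}

\begin{theorem}\label{thm:comm}
The algebra $H^\bullet_{c,E}(B)$ is braided commutative. In particular, so is $H^\bullet_c(B)$.
\end{theorem}

\begin{proof}
Let $f$ and $g$ be cocycles. We apply \eqref{eq:linear} to $f$, then \eqref{eq:hex1} to the evaluation $g(x)$, and then right linearity of $r^j\cdot g$:
\begin{align*}
f\lambda_g(x\ox y)=f\big(g(x)y\big)&=\big(r^j\cdot g(x)\big)(r_j\cdot f)(y)\\
&=(r^j\cdot g)(r^l\cdot x)\,(r_lr_j\cdot f)(y)\\
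&=(-1)^{|f||g|}(r^j\cdot g)\big(\rho_{r_j\cdot f}(x\ox y)\big).
\end{align*}
For the sign, note that every term vanishes unless $|x|=-|g|$. Now precompose with $\Delta$ and pass to cohomology. By Lemma \ref{lem:lifts} and \eqref{eq:yoneda} we obtain
\[
[f][g]=(-1)^{|f||g|}(r^j\cdot[g])(r_j\cdot[f]).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:cup}
The Yoneda product on $H^\bullet_{c,E}(B)$ agrees with the braided cup product of \cite{negron}.
\end{corollary}

\begin{proof}
In \cite{negron} a cochain is identified with its restriction to the elements $\gamma=1|b_1|\cdots|b_n|1$. Writing $\Delta(\gamma)=\gamma_1\ox\gamma_2$, the cup product is defined there by
\[
(f\cup g)(\gamma)=(-1)^{|g||\gamma_1|}f(r^j\cdot\gamma_1)(r_j\cdot g)(\gamma_2).
\]
By right linearity of $f$, this is $f\rho_g\Delta(\gamma)$. For cocycles, $f\rho_g\Delta$ represents $[f][g]$.
\end{proof}

\section{Consequences for smash products}

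Now take $E$ to be a finite dimensional Hopf algebra, $A$ a left $E$-module algebra, and $B=A\ast E$. Let $\Z$ be the category of right Yetter-Drinfeld modules over $E$. This is the module category of a quasitriangular Hopf algebra, a Drinfeld double, and its braiding is $m\ox n\mapsto n_{(0)}\ox m\cdot n_{(1)}$. The action $b\cdot w=S(w_1)bw_2$ and the coaction $aw\mapsto aw_1\ox w_2$ make $E\subset B$ an inclusion of algebras in $\Z$. We continue to write $P=\Br_EB$.

Put $\Lambda=A^{op}\ox B$, an ordinary tensor product of algebras, and put $\theta(w)=w_1\ox S(w_2)\in\Be$ for $w\in E$. On any bimodule in $\Z$, formula \eqref{eq:action} gives
\[
m(a\ox1)=am,\qquad m(1\ox b)=mb,\qquad m\theta(w)=w_1(m\cdot w_2)S(w_3),
\]
for $a\in A$ and $b\in B$. The next lemma is a variant of the familiar fact that a smash product for an inner action is a tensor product \cite[Ch.~7]{montgomery}.

\begin{lemma}\label{lem:split}
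The map $w\ox a\ox b\mapsto\theta(w)(a\ox1)(1\ox b)$ is an isomorphism of algebras $E\ox\Lambda\to\Be$. The factor $E$ acts on $B$ and on $P$ through its counit.
\end{lemma}

\begin{proof}
We compute in the bimodule $B\ox B$, which is freely generated over $\Be$ by $e=1\ox1$. The elements $a\ox1$ and $1\ox b$ act by left and right multiplication, so they define an algebra map $\Lambda\to\Be$. Each $\theta(w)$ acts by a bimodule endomorphism, since
\[
(bmb')\theta(w)=w_1S(w_2)bw_3(m\cdot w_4)S(w_5)b'w_6S(w_7)=b\big(m\theta(w)\big)b'.
\]
So $\theta(w)$ commutes with $\Lambda$. As $e\theta(w)=w_1eS(w_2)$, it also follows that
\[
e\theta(w)\theta(w')=w_1w'_1eS(w'_2)S(w_2)=e\theta(ww').
\]
Thus we have an algebra map. Evaluated on $e$ it is $w\ox a\ox b\mapsto aw_1\ox S(w_2)b$, which has inverse $aw\ox b\mapsto w_1\ox a\ox w_2b$.

On a tensor power of $B$ over $E$, the diagonal action telescopes to $m\cdot w=S(w_1)mw_2$. Hence $m\theta(w)=\epsilon(w)m$ there.
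\end{proof}

\begin{theorem}\label{thm:smash}
There are isomorphisms of graded algebras
\begin{enumerate}
\item $H^\bullet_{c,E}(B)\cong HH^\bullet(A,B)$,
\item $H^\bullet_c(B)\cong\Ext^\bullet_E(k,k)\ox HH^\bullet(A,B)$.
\end{enumerate}
If $E$ is semisimple, the natural map $H^\bullet_{c,E}(B)\to H^\bullet_c(B)$ is an isomorphism of graded algebras in $\Z$.
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:split}, the $\Be$-linear maps from $P$ to $P$ or $B$ are just the $\Lambda$-linear maps, that is, the maps of $(A,B)$-bimodules. Since $B=A\ox E$ as a right $E$-module, the inclusion of the ordinary bar resolution $\Br A$ induces an isomorphism $\Br A\ox_AB\cong P$. So $P$ is a free resolution of $B$ over $\Lambda$, and restriction identifies $\Hom_\Be(P,B)$ with the Hochschild complex $\Hom_{A\text{-}A}(\Br A,B)$.

Elements $x$ of $\Br A$ are coinvariant, so $c(g\ox x)=x\ox g$. The product $f\rho_g\Delta$ therefore restricts to the ordinary cup product, taken with the Koszul sign.

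(2) Let $F\to k$ be a resolution by finitely generated projective right $E$-modules. By Lemma \ref{lem:split}, $F\ox P$ is a projective resolution of $B$ over $\Be=E\ox\Lambda$. Consider the map of dg algebras
\[
\End_E(F)\ox\End_\Lambda(P)\to\End_\Be(F\ox P).
\]
The augmentations give quasi-isomorphisms from its source and target to the two sides of
\[
\Hom_E(F,k)\ox\Hom_\Lambda(P,B)\cong\Hom_\Be(F\ox P,B),
\]
compatibly with this identification. So the map is a quasi-isomorphism, and (2) follows from (1) and the K\"unneth formula.

If $E$ is semisimple we may take $F=k$. The projection $\Br_kB\to P$ is then an $H$-linear map between projective resolutions of $B$ over $\Be$. It thus induces an isomorphism of Yoneda algebras in $\Z$.
\end{proof}

\begin{remark}
The last statement applies, for example, to the algebra of functions on a finite group $G$ whose order is divisible by $\mathrm{char}(k)$. This Hopf algebra is semisimple but not cosemisimple. For the group algebra of the same $G$ the statement fails: with $A=k$ we get $H^\bullet_c(kG)\cong H^\bullet(G,k)\ox kG$, whereas $HH^\bullet(k,kG)=kG$.
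\end{remark}

\end{document}
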